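\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}

\title[Quartic Dirichlet Twists]{Ranks of Elliptic Curves in Cyclic Quartic Extensions of~$\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G40, 14G05, 14J28}

\begin{document}

\begin{abstract}
We prove that every elliptic curve $E/\Q$ has $L(E,1,\chi)=0$ for infinitely many Dirichlet characters $\chi$ of order~$4$, by constructing new points of infinite order over cyclic quartic fields. The number of such $\chi$ of conductor at most $X$ grows at least like a power of $X$, even if $\chi$ is prescribed at finitely many places. With no local conditions it is $\gg X^{1/4}$ when $j(E)\neq0,1728$, and $\gg X^{1/2}\log X$ if in addition $E$ has a rational point of order~$2$.
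\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, let $\chi$ be a primitive Dirichlet character of order $d$, and let $K_\chi$ be the cyclic field that it cuts out. Write $\rank E(K_\chi)^{\chi}$ for the dimension of the $\chi$-eigenspace of $\C\otimes E(K_\chi)$. The Birch and Swinnerton-Dyer conjecture identifies this number with the order of vanishing of $L(E,s,\chi)$ at $s=1$. Kato \cite[Cor.~14.3]{Kato} proved that
\begin{equation}\label{eq:kato}
\rank E(K_\chi)^{\chi}\geq 1\quad\Longrightarrow\quad L(E,1,\chi)=0 .
\end{equation}
For $d\geq3$ the functional equation does not force central zeros. Nevertheless, for $d=3,4,6$ random matrix theory predicts about $X^{1/2}$ vanishing twists of conductor at most $X$, up to a power of $\log X$ (see \cite{DFK}, \cite{FKK}, \cite{BRY}, and compare \cite{MR}).

For $d=3$, Fearnley, Kisilevsky and Kuwata \cite{FKK} found infinitely many vanishing twists when $E(\Q)$ has at least six points. For $d=6$, Kisilevsky and Kuwata \cite{KK} found infinitely many for every $E$. Both papers give the bound $\gg X^{1/2}$ for special curves, and no quantitative bound in general. For $d=4$, Berg, Ryan and Young \cite{BRY} conjecture that the number of vanishing twists is asymptotic to
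\begin{equation}\label{eq:BRY}
b_{E}\,X^{1/2}(\log X)^{5/4},
\end{equation}
provided that no curve isogenous to $E$ has a rational point of order~$2$. The closest earlier result that we know is Kashyap's \cite{Kas}: an elliptic curve over a number field \emph{containing $\sqrt{-1}$} gains rank in infinitely many cyclic quartic extensions. The argument of \cite{KK} does not apply to $d=4$, since it builds a sextic character from characters of orders $2$ and~$3$.

In this article we prove that every $E/\Q$ has infinitely many vanishing quartic twists. Let $V_E(X)$ be the number of primitive characters $\chi$ of order $4$ and conductor at most $X$ with $\rank E(K_\chi)^\chi\geq1$. We show that $V_E(X)\gg X^{c}$ for some $c>0$, and that this remains true if $\chi$ is prescribed arbitrarily at finitely many places (Theorem~\ref{thm:main}). We also remove the hypothesis on $\sqrt{-1}$ from Kashyap's theorem over every number field (Theorem~\ref{thm:nf}).

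For $j(E)\neq 0,1728$ we obtain $V_E(X)\gg X^{1/4}$, and we can prescribe the quadratic subfield of $K_\chi$ (Theorems~\ref{thm:quarter} and~\ref{thm:subfield}). If moreover $E$ has a rational point of order $2$, we reach the predicted exponent: $V_E(X)\gg X^{1/2}\log X$. For an infinite family of such curves $V_E(X)\gg X^{1/2}(\log X)^2$, so \eqref{eq:BRY} is false without its hypothesis (Theorem~\ref{thm:half}). We do not reach the exponent $1/2$ for general $E$, and the cubic problem for general curves of rank $0$ remains open.

As in \cite{FKK}, \cite{Kas} and \cite{KK}, we look for rational points on a quotient of $E\times E$. This surface contains obvious rational curves, which yield only characters of order at most~$2$. We move them with the group law of an elliptic fibration, a standard device on $K3$ surfaces (see \cite{BT}). The resulting characters can then be read off from a cuspidal fiber, on which the computation does not depend on~$E$. The exponent $1/4$ comes from a parametrization due to Mestre \cite{Me} and Kuwata--Wang \cite{KW}, and the counting follows the squarefree sieve method of \cite{GM} and \cite{ST}.

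\section{Vanishing Quartic Twists and Rational Points of a Quotient Surface}

Let $F$ be a field of characteristic $0$. By a \emph{quartic algebra} over $F$ we mean a Galois $F$-algebra $K$ whose group is cyclic of order $4$, together with a generator $\sigma$ of that group. Isomorphism classes of quartic algebras correspond to characters $\chi:\Gal(\overline F/F)\to\{\pm1,\pm i\}$. The algebra is a field exactly when $\chi$ has order $4$, and then $\chi(\sigma)=i$.

We use the classical generic quartic algebra. For $w,\lambda\in F$ with $\lambda(1+w^2)\neq0$, put
\begin{equation}\label{eq:generic}
K(w,\lambda)=F[z,\eta]\big/\bigl(z^2-1-w^2,\ \eta^2-\lambda\tau z\bigr),\qquad \tau=w+z,
\end{equation}
with $\sigma z=-z$ and $\sigma\eta=\eta/\tau$. Since $\sigma\tau=-1/\tau$, the automorphism $\sigma$ is well defined and $\sigma^2\eta=-\eta$. Thus $K(w,\lambda)$ is a quartic algebra. Its character $\chi_{w,\lambda}$ depends on $\lambda$ only modulo squares, and has order $4$ if and only if $1+w^2$ is not a square in~$F$.

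\begin{lemma}\label{lem:generic}
Let $K$ be a quartic algebra over $F$. There is an $\eta_1\in K$ with $\sigma^2\eta_1=-\eta_1$ such that $\eta_1$ and $\eta_1^2+\eta_2^2$ are units, where $\eta_2=\sigma\eta_1$. For any such $\eta_1$ we have $K\simeq K(w,\lambda)$, where
\[
w=\frac{\eta_1^2-\eta_2^2}{2\eta_1\eta_2},\qquad (1+w^2)\lambda=\frac{\eta_1^2+\eta_2^2}{2}.
\]
\end{lemma}

\begin{proof}
Over $\overline F$, the $(-1)$-eigenspace of $\sigma^2$ consists of the vectors $(p,q,-p,-q)$ in $\overline F{}^{4}$, and the condition on $\eta_1$ is $pq(p^2+q^2)\neq0$. It can be met over $F$, since $F$ is infinite.

The elements $w$ and $\eta_1^2+\eta_2^2$ are fixed by $\sigma$, so they lie in $F$. The unit $z=(\eta_1^2+\eta_2^2)/(2\eta_1\eta_2)$ satisfies
\[
z^2=1+w^2,\qquad \sigma z=-z,\qquad w+z=\eta_1/\eta_2,\qquad \lambda(w+z)z=\eta_1^2 .
\]
Hence $\eta\mapsto\eta_1$ defines a homomorphism $K(w,\lambda)\to K$ commuting with $\sigma$. An equivariant homomorphism of Galois algebras is an isomorphism.
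\end{proof}

\begin{lemma}\label{lem:local}
Let $F$ be a local field of characteristic $0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The character $\chi_{w,\lambda}$ is a locally constant function of $(w,\lambda)$.
\end{enumerate}
Suppose further that $F$ is $p$-adic with $p$ odd, with normalized valuation $\nu$. Write $w=m/n$ with $\min(\nu(m),\nu(n))=0$, and put $q=m^2+n^2$.
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item If $\nu(q)=0$, the restriction of $\chi_{w,\lambda}$ to inertia has order $2$ when $\nu(\lambda)$ is odd, and is trivial when $\nu(\lambda)$ is even.
\item If $\nu(q)=1$ and $\nu(\lambda)=0$, then $K(w,\lambda)$ is a totally ramified field extension of $F$, and $\sigma\pi/\pi\equiv n/m \pmod \pi$ for each of its uniformizers $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The algebras \eqref{eq:generic} are the fibers of a $\Z/4\Z$-torsor over the surface $\lambda(1+w^2)\neq0$. The fibers with a given character $\chi$ lie over the image of the $F$-points of the twist of this torsor by $\chi$. That image is open by the implicit function theorem.

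(ii) Put $r=nz$. Then $r^2=q$, so $F(r)/F$ is unramified, and $n^2\eta^2=\lambda r(m+r)$. The elements $m\pm r$ differ by a unit and have product $-n^2$, so both have even valuation. Hence $\nu(\eta^2)\equiv\nu(\lambda)\pmod 2$.

(iii) Here $m$ and $n$ are units and $z$ is a uniformizer of the ramified extension $F(z)$. So $\tau$ is a unit, $\eta$ is a uniformizer of $K(w,\lambda)$, and $\sigma\eta/\eta=1/\tau\equiv 1/w$. As $\sigma$ acts trivially on the residue field, every other uniformizer gives the same residue.
\end{proof}

Now let $E$ be the elliptic curve
\[
y^2=f(x)=x^3+Ax+B
\]
over $F$. The automorphism $\rho:(P,Q)\mapsto(Q,-P)$ of $E\times E$ has order $4$. Following \cite{Kas}, we consider the quotient $S_4(E)=E\times E/\langle\rho\rangle$. The functions
\begin{equation}\label{eq:inv}
U=\frac{x_P+x_Q}{2},\qquad D=\Bigl(\frac{x_P-x_Q}{2}\Bigr)^2,\qquad V=\frac{x_P-x_Q}{2}\,y_Py_Q
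\end{equation}
are invariant under $\rho$. They satisfy $V^2=D\,f(U+\sqrt D)\,f(U-\sqrt D)$, that is,
\begin{equation}\label{eq:S4}
V^2=D\Bigl(\bigl(f(U)+3UD\bigr)^2-D\bigl(f'(U)+D\bigr)^2\Bigr).
\end{equation}
We write $S_4(E)^\circ$ for the part of the affine surface \eqref{eq:S4} on which $V\neq0$.

\begin{lemma}\label{lem:points}
Let $(U,D,V)\in S_4(E)^\circ(F)$. Then
\[
K=F[\delta,y]\big/\bigl(\delta^2-D,\ y^2-f(U+\delta)\bigr),\qquad \sigma\delta=-\delta,\quad \sigma y=\frac{V}{\delta y},
\]
is a quartic algebra, and the point $P=(U+\delta,y)\in E(K)$ satisfies $\sigma^2P=-P$.
\end{lemma}

\begin{proof}
Since $V\neq0$, both $\delta$ and $y$ are units. Equation \eqref{eq:S4} gives $(V/\delta y)^2=f(U-\delta)$, so $\sigma$ is well defined. Applying $\sigma$ twice fixes $\delta$ and sends $y$ to $-y$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $K/k$ be a cyclic quartic extension of number fields, with quadratic subfield $L$ and group $\langle\sigma\rangle$, and let $E$ be defined over $k$. Suppose that $P\in E(K)$ has infinite order and $\sigma^2P=-P$. Then $\rank E(K)^\chi\geq1$ for both characters $\chi$ of order $4$ of $\langle\sigma\rangle$, and $\rank E(K)\geq\rank E(L)+2$.
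\end{lemma}

\begin{proof}
On $\C\otimes E(K)$, the $(+1)$-eigenspace of $\sigma^2$ is $\C\otimes E(L)$. The $(-1)$-eigenspace is nonzero, and it is the sum of the eigenspaces of $\chi$ and $\overline\chi$. These two are exchanged by complex conjugation on~$\C$.
\end{proof}

By Northcott's theorem, $E$ has only finitely many torsion points of degree at most $4$ over $k$. So the requirement that $P$ have infinite order will exclude only finitely many points.

\section{Explicit formulas}

Keep $E$ over $F$, and put
\[
Z=\frac{U^2}{D},\qquad Y=\frac{V}{D^2},\qquad \alpha=\frac{f(U)}{U^3},\qquad \beta=\frac{f'(U)}{U^2}.
\]
Dividing \eqref{eq:S4} by $D^4$ gives
\begin{equation}\label{eq:fibration}
\mathcal E_U:\quad Y^2=Z(\alpha Z+3)^2-(\beta Z+1)^2 .
\end{equation}
The roots of the cubic on the right are $U^2/(U-e)^2$, where $e$ runs over the roots of $f$. They are distinct functions of $U$, so $\mathcal E_U$ is an elliptic curve over $F(U)$. At $U=\infty$ we have $\alpha=1$ and $\beta=3$, and \eqref{eq:fibration} becomes the cuspidal cubic
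\begin{equation}\label{eq:cusp}
Y^2=(Z-1)^3 .
\end{equation}
The function $(Z-1)/Y$ identifies its group of smooth points with the additive group \cite[Prop.~III.2.5]{Si}. The next lemma shows that this same function governs the character near $U=\infty$.

\begin{lemma}\label{lem:character}
Let $(U,D,V)\in S_4(E)^\circ(F)$, and suppose that $H=U^2-D\neq0$. Define $w$ and $\lambda$ by
\begin{equation}\label{eq:wl}
w=\frac{Z-1}{Y}\Bigl(1-\frac AH-\frac{2BU}{H^2}\Bigr),\qquad
(1+w^2)\lambda=U+\frac{AU}{H}+\frac{B(U^2+D)}{H^2},
\end{equation}
assuming that the last expression is nonzero. Then $1+w^2\neq0$, and the quartic algebra of Lemma~\ref{lem:points} is $K(w,\lambda)$.
\end{lemma}

\begin{proof}
Let $x=U+\delta$, so that $x\cdot\sigma x=H$, and take $\eta_1=y/x$. Then $\eta_1^2=x+A/x+B/x^2$, and $(\eta_1^2+\eta_2^2)/2$ is the last expression in \eqref{eq:wl}. Moreover
\[
\eta_1^2-\eta_2^2=2\delta\Bigl(1-\frac AH-\frac{2BU}{H^2}\Bigr),\qquad \eta_1\eta_2=\frac{V}{\delta H}.
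\]
Since $DH/V=(Z-1)/Y$, the assertion follows from Lemma~\ref{lem:generic}.
\end{proof}

\begin{proposition}\label{prop:curves}
Let $b\geq1$ and $m\neq0$ be integers, and put
\[
\theta=\frac{2b+1}{2b(b+1)},\qquad w_0=m\theta .
\]
There is a point of $S_4(E)^\circ$ over $F(t)$ to which Lemma~\ref{lem:character} applies, and for which $U(t)$ and $\lambda(t)$ have simple poles at $t=\infty$, while $w(\infty)=w_0$.
\end{proposition}

\begin{proof}
Let $R=(t,\sqrt{f(t)})$. For $n\geq1$ we have $[n]R=(x_n,\,y_n\sqrt{f(t)})$ with $x_n,y_n\in F(t)$, and at $t=\infty$
\[
x_n=\frac{t}{n^2}+O(1),\qquad y_n=\frac1{n^3}+O(1/t).
\]
Put $a=b+1$, so that $\theta=(a^2-b^2)/(2ab)$. The invariants \eqref{eq:inv} of the pair $([b]R,[a]R)$ lie in $F(t)$, and
\[
U(t)=\frac{a^2+b^2}{2a^2b^2}\,t+O(1),\qquad \frac{x_b-x_a}{2}=\frac{a^2-b^2}{2a^2b^2}\,t+O(1).
\]
They give a point $\xi$ of the elliptic curve $\mathcal E_{U(t)}$ over $F(t)$, whose coordinates at $t=\infty$ are
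\[
Z=\Bigl(\frac{a^2+b^2}{a^2-b^2}\Bigr)^2=1+\theta^{-2},\qquad
Y=\Bigl(\frac{2ab}{a^2-b^2}\Bigr)^3=\theta^{-3}.
\]

The coefficients of $\mathcal E_{U(t)}$ are regular at $t=\infty$, the leading coefficient $\alpha^2$ is a unit there, and the reduction is \eqref{eq:cusp}. Points with nonsingular reduction form a subgroup, on which reduction is a homomorphism \cite[Prop.~VII.2.1]{Si}. As $\xi$ reduces to the point with $(Z-1)/Y=\theta$, its multiple $[m]\xi=(Z(t),Y(t))$ satisfies
\[
Z(\infty)=1+w_0^{-2},\qquad Y(\infty)=w_0^{-3}.
\]
Set $D=U^2/Z$ and $V=YD^2$ for this multiple. Then $V\neq0$, and $H=U^2(1-1/Z)$ has a double pole at $\infty$. Hence \eqref{eq:wl} gives $w=w_0+O(1/t)$ and $(1+w^2)\lambda=U+O(1/t)$.
\end{proof}

\begin{remark}
The pair $([b]R,[a]R)$ is defined only over a quadratic extension of $F(t)$. Its image in $S_4(E)$ is rational because $\rho^2=-1$. This step has no analogue for $d=3$.
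\end{remark}

\section{Main result: General case}

We regard Dirichlet characters as characters of $\Gal(\overline\Q/\Q)$, so that they have a restriction to each place.

\begin{theorem}\label{thm:main}
Let $E$ be any elliptic curve over $\Q$. Let $S$ be a finite set of places, and for $v\in S$ let $\chi_v$ be a character of $\Gal(\overline\Q_v/\Q_v)$ of order dividing $4$. Then there is a $c>0$ such that, for large $X$, there are $\gg X^c$ primitive characters $\chi$ of order $4$ and conductor at most $X$ which restrict to $\chi_v$ at each $v\in S$ and satisfy $\rank E(K_\chi)^\chi\geq1$.
\end{theorem}

\begin{proof}
We may enlarge $S$ so that it contains $\infty$ and a prime at which $\chi_v$ is unramified of order $4$. The local conditions then force $\chi$ to have order~$4$. By Lemma~\ref{lem:generic} we can write $\chi_v=\chi_{w_v,\lambda_v}$. By Lemma~\ref{lem:local}(i) there is an open neighborhood $W_v\subset\Q_v$ of $w_v$ such that $\chi_{w,\lambda_v}=\chi_v$ for all $w\in W_v$.

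We first choose $b$ and $m$ so that $w_0=m\theta$ lies in every $W_v$. Let $N$ be a power of the product of the primes in $S$, so large that $Nw_p\in\Z_p$ and $w_p+N\Z_p\subset W_p$ for all these primes. Take $b=Nr$, with $r$ a positive integer prime to $N$. For $p\in S$ the number $2N\theta$ is a $p$-adic unit. Hence $m\theta\in w_p+N\Z_p$ for all $p\in S$ whenever $m$ lies in a suitable class modulo $2N^2$. These numbers $m\theta$ form an arithmetic progression of difference $2N^2\theta<2N/r$. If $r$ is large, a nonzero one lies in $W_\infty$. We fix this choice, and take the functions $U(t)$, $w(t)$, $\lambda(t)$ of Proposition~\ref{prop:curves}.

For all but finitely many values of $t$, the point of Proposition~\ref{prop:curves} specializes to a point satisfying the hypotheses of Lemma~\ref{lem:character}. Let $\Omega_v$ be the set of such $t\in\Q_v^\times$ for which
\[
w(t)\in W_v\qquad\text{and}\qquad\lambda(t)\in\lambda_v\Q_v^{\times2}.
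\]
This set is open. Writing $\lambda(t)=\kappa t(1+O(1/t))$, we see that it contains $\lambda_vu^2/\kappa$ as soon as $|u|_v$ is large. By weak approximation some $t_0\in\Q$ lies in every $\Omega_v$. If $M$ is a high enough power of $N$, then so does
\[
t_\ell=t_0\Bigl(1+\frac M\ell\Bigr)
\]
for every large prime $\ell$. The character $\psi_\ell=\chi_{w(t_\ell),\lambda(t_\ell)}$ therefore has the required restrictions.

By Lemmas~\ref{lem:points} and~\ref{lem:character} there is a point $P_\ell\in E(K_{\psi_\ell})$ with $\sigma^2P_\ell=-P_\ell$. The mean of the conjugates of its $x$-coordinate is $U(t_\ell)$. Since $U$ is not constant, any given point equals $P_\ell$ for only finitely many $\ell$. Thus $P_\ell$ has infinite order for large $\ell$, and Lemma~\ref{lem:rank} applies.

It remains to count the $\psi_\ell$. For large $\ell$ the number $t_\ell$ has $\ell$-adic valuation $-1$. So has $\lambda(t_\ell)$, while $w(t_\ell)\equiv w_0\pmod\ell$ and $1+w_0^2$ is an $\ell$-adic unit. By Lemma~\ref{lem:local}(ii), $\psi_\ell$ is ramified at~$\ell$.

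The conductor of a quartic character divides $16$ times the product of its odd ramified primes. The heights of $w(t_\ell)$ and $\lambda(t_\ell)$ are bounded by a fixed power of $\ell$. So Lemma~\ref{lem:local}(ii) also shows that $\psi_\ell$ has conductor at most $\ell^C$, with $C$ independent of $\ell$. Put $T=X^{1/C}$. A character of conductor at most $X$ is ramified at no more than $2C$ primes exceeding $T^{1/2}$. Hence the primes $T^{1/2}<\ell\leq T$ give $\gg T/\log T$ distinct characters, and any $c<1/C$ will do.
\end{proof}

Together with \eqref{eq:kato}, this gives the following.

\begin{corollary}
Every elliptic curve $E/\Q$ has $L(E,1,\chi)=0$ for infinitely many primitive Dirichlet characters $\chi$ of order $4$. One may prescribe the parity of $\chi$ and its values in $\{\pm1,\pm i\}$ at any finite set of primes. In particular, the conductor of $\chi$ may be taken prime to that of~$E$.
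\end{corollary}

\begin{theorem}\label{thm:nf}
Let $E$ be an elliptic curve over a number field $k$. There are infinitely many cyclic quartic extensions $K/k$ such that $\rank E(K)\geq\rank E(L)+2$, where $L$ is the quadratic subextension of $K/k$.
\end{theorem}

\begin{proof}
Choose a prime $p\equiv1\pmod4$ unramified in $k$, and an integer $m$ such that $p$ divides $9m^2+16$ exactly once. Apply Proposition~\ref{prop:curves} with $b=1$. Then $1+w_0^2=(9m^2+16)/16$ is not a square in $k_v$, for a place $v$ above $p$. If the integer $h$ is large, the same holds for $1+w(t)^2$ at $t=1/(p^h\ell)$, for every prime $\ell\neq p$.

For these $t$, with $\ell$ large, $K(w(t),\lambda(t))$ is thus a cyclic quartic field over $k$. As in the proof of Theorem~\ref{thm:main}, it is ramified above $\ell$, and the point given by Lemma~\ref{lem:points} has infinite order. So infinitely many fields occur, and Lemma~\ref{lem:rank} applies to them.
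\end{proof}

\section{Various special cases}

The curves of Proposition~\ref{prop:curves} have large degree, so the exponent $c$ is small. We now use curves of low degree, on which $w$ itself is the parameter.

Let $E/\Q$ be given by $y^2=f(x)$, where $f$ is any monic cubic. Let $z$ and $\tau$ be as in \eqref{eq:generic}, with $w$ an indeterminate. Call a squarefree polynomial $g\in\Z[w]$ of degree $2e\geq2$ \emph{admissible} for $E$ if it is prime to $1+w^2$ and
\begin{equation}\label{eq:admissible}
f(x)=g(w)\,\tau z\,u^2
\end{equation}
for some $x,u\in\Q(w,z)$ with $x$ not constant. In that case $P=(x,u\eta)$ is a point of $E$ over $K(w,g(w))$ with $\sigma^2P=-P$. By Lemma~\ref{lem:rank} and Northcott's theorem, all but finitely many of the quartic characters $\chi=\chi_{w,g(w)}$, with $w\in\Q$, satisfy $\rank E(K_\chi)^\chi\geq1$.

To count them, put
\[
q=m^2+n^2,\qquad G=n^{2e}g(m/n),\qquad
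\Phi=\begin{cases}qG&\text{if }e=1,\\ q&\text{if }e>1.\end{cases}
\]
Let $M_0$ be the product of the primes up to $p_0$. Here $p_0\geq20$ is taken larger than every prime dividing the leading coefficient of $g$, its discriminant, or its resultant with $1+w^2$.

\begin{lemma}\label{lem:sieve}
Let $T$ be large in terms of $g$, and let $M\leq T^{1/10}$ be a positive multiple of $M_0$. Each residue class of pairs modulo $M$ contains at least $T^2/(2M^2)$ pairs $(m,n)\in[1,T]^2$ such that $p^2\nmid\Phi(m,n)$ for all primes $p\nmid M$.
\end{lemma}

\begin{proof}
The class contains $T^2/M^2+O(T)$ pairs in the box. Suppose that $p\nmid M$ and $p^2\mid\Phi$. Then either $p$ divides both $m$ and $n$, or $p\nmid n$ and $m/n$ is one of at most four roots of $\Phi(w,1)$ modulo $p^2$. The number of such pairs in the class is at most
\[
\Bigl(\frac{T}{Mp}+1\Bigr)^2+4\Bigl(\frac TM+1\Bigr)\Bigl(\frac{T}{Mp^2}+1\Bigr)=\frac{5T^2}{M^2p^2}+O(T).
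\]
So the primes $p_0<p\leq T^{1/2}$ remove at most $T^2/(4M^2)+O(T^{3/2})$ pairs.

If $p>T^{1/2}$ and $p^2\mid\Phi$, then $p^2$ divides $q$, or else $e=1$ and $p^2$ divides $G$. These quadratic forms take values of size $O(T^2)$. Only $O(T^{3/2})$ nonzero integers of that size are divisible by the square of a prime exceeding $T^{1/2}$. A fixed nondegenerate binary quadratic form takes each nonzero value $O(T^\varepsilon)$ times in the box, and the value $0$ at most $O(T)$ times. So these primes remove $O(T^{3/2+\varepsilon})$ pairs. Since $T^2/M^2\geq T^{9/5}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:count}
Let $g$ be admissible for $E$, of degree $2e$. Then $V_E(X)\gg X^{1/(e+1)}$. If $e=1$ and $g$ has $r$ irreducible factors over $\Q$, then $V_E(X)\gg X^{1/2}(\log X)^r$.
\end{proposition}

\begin{proof}
Call a pair of positive integers \emph{good} if $(m,n)\equiv(1,0)\pmod{M_0}$ and $q$ is squarefree. For a good pair, $m$ and $n$ are coprime, and each prime factor of $q$ exceeds $p_0$ and does not divide $nG$. Put $w=m/n$ and $\chi=\chi_{w,g(w)}$.

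By Lemma~\ref{lem:local}(ii) and (iii), $\chi$ has order $4$, and the odd primes totally ramified in $K_\chi$ are exactly those dividing $q$. By (iii), $\chi$ also determines $n/m$ modulo each of them. So $\chi$ determines the kernel of the map $\Z[i]\to\Z/q\Z$ sending $i$ to $-m/n$. This kernel is the ideal $(m+ni)$, which has only one generator with both coordinates positive. Thus distinct good pairs give distinct characters. Moreover, if $c^2\mid G$, then by (ii) the conductor of $\chi$ is at most
\begin{equation}\label{eq:conductor}
16\,q\,|G|/c^2 .
\end{equation}
By Lemma~\ref{lem:sieve} with $M=M_0$, there are $\gg T^2$ good pairs in $[1,T]^2$. Their conductors are $O(T^{2e+2})$, and the first assertion follows.

Now let $e=1$. For $p>p_0$ let $\varrho(p)$ be the number of roots of $g$ modulo $p$. Exactly $\varrho(p)p^2(p-1)^2$ classes of pairs modulo $p^3$ have $p\nmid n$ and $p^2\,\|\,G$, and in these classes $p\nmid q$. Let $c\leq X^{1/200}$ be squarefree and prime to $M_0$. Apply Lemma~\ref{lem:sieve} with $T=(Xc^2)^{1/4}$ and $M=M_0c^3$, to all classes that are $(1,0)$ modulo $M_0$ and of the above kind at each $p\mid c$. We obtain
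\[
\gg\ T^2\prod_{p\mid c}\frac{\varrho(p)(p-1)^2}{p^4}=X^{1/2}\gamma(c),
\qquad\text{where}\quad \gamma(c)=\prod_{p\mid c}\frac{\varrho(p)(p-1)^2}{p^3},
\]
good pairs, uniformly in $c$. By \eqref{eq:conductor} their conductors are $O(X)$. Different $c$ give different pairs, because $c$ is the product of the primes $p>p_0$ with $p^2\mid G$.

It remains to sum $\gamma(c)$. Put $y=X^{1/1000}$, and let $c$ run over all squarefree products of primes in $(p_0,y]$. We have $\varrho(p)=1+\bigl(\frac{\operatorname{disc}g}{p}\bigr)$, which has mean value $r$, so Mertens' theorem in progressions gives
\[
\sum_c\gamma(c)=\prod_{p_0<p\leq y}\bigl(1+\gamma(p)\bigr)\gg(\log X)^r .
\]
With the weights $\gamma(c)$, the mean of $\log c$ is at most $\sum_{p\leq y}2(\log p)/p=2\log y+O(1)$. Hence the $c\leq y^5=X^{1/200}$ carry at least half of the sum. Replacing $X$ by a constant multiple completes the proof.
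\end{proof}

\subsection{$E$ with $j\neq0,1728$}

Here $f(x)=x^3+Ax+B$ with $AB\neq0$. Mestre \cite{Me} and Kuwata--Wang \cite{KW} use the solution
\[
x=-\frac BA\cdot\frac{\tau^4+\tau^2+1}{\tau^2(\tau^2+1)}
\]
of $f(\tau^2x)=\tau^6f(x)$, with $\tau$ rational, to produce points on quadratic twists. We take instead $\tau=w+z$, a quadratic irrationality of norm $-1$. Conjugation then sends $x$ to $\tau^2x$.

Since $\tau+\tau^{-1}=2z$ and $\tau^2+1+\tau^{-2}=4w^2+3$, we have
\[
x=-\frac{B(4w^2+3)}{2A\tau z},\qquad Ax+B=-\frac{B}{2\tau^3z}.
\]
Adding $x^3$ to $Ax+B$ gives
\begin{equation}\label{eq:mestre}
f(x)=\frac{g(w)\,\tau z}{(2A\tau z)^4},\qquad
g(w)=-2AB\bigl(B^2(4w^2+3)^3+4A^3(w^2+1)\bigr).
\end{equation}
In the variable $\mu=4w^2+3$, the last factor is $B^2\mu^3+A^3\mu+A^3$. This cubic has discriminant $-A^6B^2(4A^3+27B^2)$, and its values at $\mu=3$ and $\mu=-1$ are $4A^3+27B^2$ and $-B^2$. All three are nonzero. So $g$ has six distinct roots, none of them $\pm i$.

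\begin{theorem}\label{thm:quarter}
If $E/\Q$ has $j(E)\neq0,1728$, then $V_E(X)\gg X^{1/4}$.
\end{theorem}

\begin{proof}
Take $A,B\in\Z$. By \eqref{eq:mestre}, $g$ is admissible with $e=3$, and Proposition~\ref{prop:count} applies.
\end{proof}

\begin{theorem}\label{thm:subfield}
Let $E$ be an elliptic curve over a number field $k$ with $j(E)\neq0,1728$. Let $L/k$ be a quadratic extension contained in at least one cyclic quartic extension of $k$. Then there are infinitely many cyclic quartic extensions $K/k$ containing $L$ such that $\rank E(K)\geq\rank E(L)+2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic}, $L=k(\sqrt{1+w_1^2})$ for some $w_1\in k$. The conic $1+w^2=(1+w_1^2)u^2$ has the point $(w_1,1)$, so $L=k(\sqrt{1+w^2})$ for infinitely many $w\in k$. By \eqref{eq:mestre} and Lemma~\ref{lem:rank}, the field $K(w,g(w))$ has the required property for all but finitely many of them.

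Each such $w$ gives a point, over $K(w,g(w))$, of the curve
\[
\eta^2=\frac{\tau^2+1}{2}\;g\Bigl(\frac{\tau-\tau^{-1}}2\Bigr).
\]
The right side has $14$ simple zeros and only poles of even order, so this curve has genus $6$. By Faltings's theorem, each field arises from only finitely many~$w$.
\end{proof}

Two quartic characters with the same square differ by a character of order at most $2$. So \eqref{eq:kato} gives the following.

\begin{corollary}
Let $E/\Q$ have $j(E)\neq0,1728$, and let $\chi$ be any Dirichlet character of order~$4$. Then $L(E,1,\chi\epsilon)=0$ for infinitely many quadratic characters $\epsilon$.
\end{corollary}

\subsection{$E$ with a rational point of order $2$}

Now let $f(x)=x(x^2+ax+b)$, with $a,b\in\Z$ and $b(a^2-4b)\neq0$. We assume that $a\neq0$, which is automatic if $j(E)\neq1728$.

\begin{theorem}\label{thm:half}
For such a curve, $V_E(X)\gg X^{1/2}\log X$. If $b(a^2-4b)$ is a square, then $V_E(X)\gg X^{1/2}(\log X)^2$.
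\end{theorem}

\begin{proof}
Take $x=-a\tau/(2z)$. Since $\tau(2z-\tau)=1$, we have $x(x+a)=-a^2/(4z^2)$. Therefore
\[
f(x)=x\Bigl(b-\frac{a^2}{4z^2}\Bigr)=\frac{g(w)\,\tau z}{(2z)^4},\qquad g(w)=2a\,(a^2-4b-4bw^2).
\]
The polynomial $g$ has distinct roots and $g(\pm i)=2a^3\neq0$, so it is admissible with $e=1$. It splits over $\Q$ exactly when $b(a^2-4b)$ is a square. Now apply Proposition~\ref{prop:count}.
\end{proof}

The second bound holds whenever $a=b=h^2+4$ with $h$ a nonzero integer, and these curves have infinitely many $j$-invariants. For each of them the vanishing quartic twists outnumber \eqref{eq:BRY} by a factor $\gg(\log X)^{3/4}$. This confirms the expectation in \cite{BRY} that rational torsion can change the power of the logarithm.

\begin{example}
Let $E$ be the curve $y^2=x(x+1)(x+4)$, of conductor $24$. Here $a=5$, $b=4$ and $b(a^2-4b)=36$, so $V_E(X)\gg X^{1/2}(\log X)^2$. The value $w=1/2$ gives the point
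\[
P=\biggl(-\frac{5+\sqrt5}{2},\ \sqrt{\frac{5+\sqrt5}{2}}\,\biggr)
\]
over $K=\Q(\zeta_{20}+\zeta_{20}^{-1})$. Modulo the prime above $5$ it reduces to $(0,0)$. So if $P$ were torsion, the nonzero point $[2]P$ would have order a power of $5$. This is impossible, because $19$ splits completely in $K$ and $\#E(\mathbb F_{19})=24$. Hence $L(E,1,\chi)=0$ for the two even quartic characters of conductor~$20$.
\end{example}

\end{document}
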